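\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathtt{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\grad}{\operatorname{grad}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\G}{\mathsf G}
\newcommand{\K}{\mathsf K}
\newcommand{\Hs}{\mathsf H}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Spin}{\mathsf{Spin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A short construction of Delaunay-type hypersurfaces]{A short construction of Delaunay-type hypersurfaces in cohomogeneity one manifolds}
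\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bettiol and Piccione proved that infinitely many families of constant mean curvature hypersurfaces bifurcate from the tubes around a singular orbit of a cohomogeneity one manifold, if the metric is adapted and the isotropy groups satisfy a normality condition. We give a short proof that quotes no bifurcation theorem and needs no normality. After a rescaling, the radius of the tube plays the role of the Lagrange multiplier in the eigenvalue problem for the Laplacian of the singular orbit. The hypersurfaces are then found by applying the Implicit Function Theorem once and maximizing a function on a finite-dimensional sphere.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface bounding a region of a Riemannian manifold has \emph{constant mean curvature} (CMC) equal to $\H$ exactly when it is stationary for $\Area-\H\,\Vol$. After spheres and cylinders, the oldest examples in $\R^3$ include the unduloids of Delaunay~\cite{del}, which branch off from a cylinder by letting its radius oscillate along the axis.

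It is natural to replace the axis by a minimal submanifold $S$ of a compact manifold. Mazzeo and Pacard~\cite{mp} and Mahmoudi, Mazzeo and Pacard~\cite{mmp} perturbed thin tubes around a nondegenerate $S$ into CMC hypersurfaces, away from certain resonant radii where branching is expected. Al\'ias and Piccione~\cite{ap} proved that branching occurs for the Clifford tori in round spheres. Bettiol and Piccione~\cite{bp} then obtained it in a wide class of \emph{cohomogeneity one} manifolds, that is, manifolds on which a group $\G$ acts isometrically with principal orbits of codimension one. There $S$ is a singular orbit, and the tubes around it are principal orbits, hence already CMC.

The aim of this note is to give an elementary proof of their theorem, in the following stronger form. Throughout, $M$ is compact and connected and $\G$ is a compact Lie group. \emph{Adapted} metrics are those of \cite{bp}, and are recalled in Definition~\ref{def:adapted}.

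\begin{mainthm}
Let $S=\G/\K$ be a singular orbit of positive dimension in a cohomogeneity one $\G$-manifold $M$ with principal isotropy $\Hs$, and suppose the metric is adapted near $S$. There are radii $t_q\to0$, whose tubes around $S$ have mean curvatures $\H_q\to+\infty$, with the following properties.
\begin{itemize}
\item[(i)] The tube of radius $t_q$ is the limit of a sequence of distinct embedded CMC hypersurfaces, diffeomorphic to $\G/\Hs$, whose mean curvatures tend to $\H_q$.
\item[(ii)] These hypersurfaces are not $\G$-invariant, and they condense on $S$ as $q\to+\infty$.
\item[(iii)] Each of them is a union of normal spheres to $S$. In particular, it is invariant under the subaction of $\K$ if $\K\triangleleft\G$, and under the right action of $\K$ if $\Hs\triangleleft\K$.
\end{itemize}
\end{mainthm}

This contains the main theorem of \cite{bp}, where one also assumes that $\K\triangleleft\G$ or $\Hs\triangleleft\K$, and that the corresponding $\K$-action is isometric. It also contains \cite[Thm~4.1]{bp}, since (iii) gives invariance under any group whose orbits are the normal spheres. It was conjectured in \cite{bp} that normality is unnecessary. The Theorem confirms this for adapted metrics, and we make no claim about other invariant metrics.

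The proof in \cite{bp} works in the space of unparameterized embeddings that are invariant under an auxiliary group. It counts a Morse index there, using the spectral theory of Riemannian submersions with totally geodesic fibers, and concludes by a topological bifurcation criterion \cite[Thm~II.7.3]{kielhofer}; see also \cite{bps}. We use none of these tools. As in \cite{bp}, we look for tubes whose radius is a function on $S$. Write this function as $t+sw$, with $t$ and $s$ constant. Suitably normalized, $\Area-\H\,\Vol$ becomes a smooth perturbation, of size $s$, of
\begin{equation}\label{eq:rayleigh}
\int_S|\nabla w|^2-\sigma(t)\Big(\int_S w^2-1\Big),
\end{equation}
where $\sigma$ is an explicit monotone function. This is the Lagrange function whose critical points are the unit eigenfunctions of the Laplacian of $S$. We look for critical points in $t$ and $w$ \emph{simultaneously}. For each eigenvalue they form a nondegenerate sphere, so one of them survives the perturbation. Beyond basic Riemannian geometry, we only need the Implicit Function Theorem and standard elliptic theory.

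The individual devices are classical. Dividing by the amplitude $s$ is how Crandall and Rabinowitz~\cite{cr} treat simple eigenvalues, and extremizing over a sphere to treat multiple ones goes back to B\"ohme~\cite{bohme} and Marino~\cite{marino}. For the persistence of nondegenerate critical manifolds, see Weinstein~\cite{weinstein} and Ambrosetti, Coti Zelati and Ekeland~\cite{ace}. The closely related persistence of unit eigenvectors under gradient perturbations is due to Chiappinelli, Furi and Pera~\cite{cfp}. Our reduction to $S$ is the averaging argument behind the principle of Palais~\cite{palais}, carried out on $\G$, where $\K$ always acts on the right. A comparable reduction for the Yamabe equation is in Otoba and Petean~\cite{op}. What we add is the combination that leads to \eqref{eq:rayleigh}, and every step is proved below.

Section~\ref{sec:geometry} describes the tubes and the function $\sigma$. Section~\ref{sec:variational} reduces the problem to $S$ and rescales it. The Theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:examples} gives two examples.

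\section{Geometry near a singular orbit}\label{sec:geometry}

\subsection{Tubes and normal spheres}
Let $\gamma$ be a unit speed geodesic leaving $S$ orthogonally, with isotropy $\K$ at $\gamma(0)$ and $\Hs$ at $\gamma(t)$ for small $t>0$. Set $I=\left]0,\varepsilon\right[$ with $\varepsilon$ small. By the Slice Theorem, the map $(t,g\Hs)\mapsto g\cdot\gamma(t)$ identifies $I\times\G/\Hs$ with the complement of $S$ in a tubular neighborhood, and the metric takes the form
\[
\g=\dd t^2+\g_t,
\]
where each $\g_t$ is a $\G$-invariant metric on $\G/\Hs$. The \emph{tube} of radius $t$ is the principal orbit $\{t\}\times\G/\Hs$. The \emph{normal spheres} are the sets $\{t\}\times\pr^{-1}(p)$, where $p\in S$ and $\pr\colon\G/\Hs\to S$ is the projection $g\Hs\mapsto g\K$.

\subsection{Adapted metrics}
Write the Lie algebras of $\G$ and $\K$ as $\mathfrak g=\mathfrak k\oplus\mathfrak m$ and $\mathfrak k=\mathfrak h\oplus\mathfrak p$, where $\mathfrak m$ is $\Ad(\K)$-invariant and $\mathfrak p$ is $\Ad(\Hs)$-invariant. Then $m=\dim\mathfrak m\geq1$ because $\dim S\geq 1$, and $\ell=\dim\mathfrak p\geq1$ because $S$ is singular. Denote by $X^*$ the action field of $X\in\mathfrak g$. The metric $\g_t$ corresponds to the inner product $\langle X,Y\rangle_t=\g(X^*,Y^*)_{\gamma(t)}$ on $\mathfrak m\oplus\mathfrak p$. Likewise, the metric of $S$ corresponds to an $\Ad(\K)$-invariant inner product $A$ on $\mathfrak m$.

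\begin{definition}[{\cite[Sec.~2]{bp}}]\label{def:adapted}
The metric $\g$ is \emph{adapted near $S$} if, for small $t>0$, the inner product $\langle\cdot,\cdot\rangle_t$ is an orthogonal sum $\alpha(t)^2A\oplus B_t$, for some positive function $\alpha$ and some inner products $B_t$ on $\mathfrak p$.
\end{definition}

We assume from now on that this holds for all $t\in I$.

\subsection{Collapse of the tubes}
Let $v(t)$ be the area of the tube of radius $t$, and set
\[
V(t)=\int_0^t v,\qquad \H_t=\frac{v'(t)}{v(t)},\qquad \sigma(t)=-\alpha(t)^2\,\H_t'.
\]
Thus $V(t)$ is the volume enclosed by the tube, and $\H_t$ is its mean curvature.

\begin{lemma}\label{lem:sigma}
Both $\H_t$ and $\sigma(t)$ tend to $+\infty$ as $t\to0$. After decreasing $\varepsilon$, we also have $\sigma'<0$ on $I$.
\end{lemma}

\begin{proof}
Action fields restrict to Jacobi fields along $\gamma$. If $X\in\mathfrak m$ is an $A$-unit vector, then $\alpha(t)=|X^*(\gamma(t))|$, so $\alpha$ is smooth up to $t=0$ and $\alpha(0)=1$. If $0\neq X\in\mathfrak p$, then $X^*$ vanishes at $\gamma(0)$ but not along all of $\gamma$, so its covariant derivative at $t=0$ is nonzero. Hence $t^{-2}B_t$ is smooth and positive-definite up to $t=0$.

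Since $v$ is a constant multiple of $\alpha^m\sqrt{\det B_t}$, we get $v=t^\ell\eta$ with $\eta$ smooth and positive up to $t=0$. Therefore $\H_t=\ell/t+\eta'/\eta$, and $\sigma=c/t^{2}$ with $c$ smooth up to $t=0$ and $c(0)=\ell>0$. Finally, $\sigma'=(tc'-2c)/t^{3}$ is negative for small $t$.
\end{proof}

\section{Variational formulation and rescaling}\label{sec:variational}

Integrals over $\G$, $\K$, $\G/\Hs$ and $S$ are taken with respect to the invariant probability measures. We identify functions on $\G/\Hs$ and on $S$ with their pullbacks to $\G$.

\subsection{Reduction to the singular orbit}
The graph of a function $\phi\colon\G/\Hs\to I$ is an embedded copy of $\G/\Hs$ in $M$, whose area and enclosed volume are
\[
\Area(\phi)=\int_{\G/\Hs}v(\phi)\sqrt{1+|\dd\phi|^2_{\g_\phi}},\qquad \Vol(\phi)=\int_{\G/\Hs}V(\phi).
\]
By the first variation formula, it has constant mean curvature $\H_t$ if and only if $\phi$ is critical for $\Area-\H_t\Vol$. The \emph{tubular graph} of $u\colon S\to I$ is the graph of $u\circ\pr$. For such functions, set
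\[
f_t(u)=\int_S L_t\big(u,|\nabla u|^2\big),\qquad\text{where}\quad L_t(a,b)=v(a)\sqrt{1+b/\alpha(a)^2}-\H_tV(a).
\]

\begin{proposition}\label{prop:reduction}
If $u\in C^2(S)$ is a critical point of $f_t$, then its tubular graph has constant mean curvature $\H_t$.
\end{proposition}

\begin{proof}
Regard an $A$-orthonormal basis $X_1,\dots,X_m$ of $\mathfrak m$ as left-invariant vector fields, and extend $f_t$ to functions $\phi\colon\G\to I$ by
\[
\widehat f(\phi)=\int_\G L_t\Big(\phi,\sum\nolimits_i(X_i\phi)^2\Big).
\]
If $\phi$ is a function on $\G/\Hs$ and $\tau\in I$, then Definition~\ref{def:adapted} gives
\[
|\dd\phi|^2_{\g_\tau}=\alpha(\tau)^{-2}\sum\nolimits_i(X_i\phi)^2+\sum\nolimits_j(Y_j\phi)^2,
\]
where $Y_1,\dots,Y_\ell$ is a $B_\tau$-orthonormal basis of $\mathfrak p$. Take $\phi=u+\delta\psi$ with $\psi\in C^\infty(\G/\Hs)$. Since $Y_ju=0$, the last sum is $O(\delta^2)$. So the first variation of $\Area-\H_t\Vol$ at $u$ in the direction $\psi$ equals $\dd\widehat f(u)\psi$.

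Right translations by $\K$ fix $u$, and they preserve $\widehat f$ because $A$ is $\Ad(\K)$-invariant. Hence $\dd\widehat f(u)\psi$ does not change if $\psi$ is replaced by a right translate, or by the average $\bar\psi(g)=\int_\K\psi(gk)\,\dd k$. As $\bar\psi$ is a function on $S$, we conclude that $\dd\widehat f(u)\psi=\dd f_t(u)\bar\psi=0$.
\end{proof}

\subsection{Rescaling}
By the definition of $\H_t$, we have $v'-\H_tv=0$ and $v''-\H_tv'=\H_t'\,v$ at $t$. Taylor's formula in the variable $s$ therefore gives
\[
L_t(t+sa,s^2b)-L_t(t,0)=\frac{s^2v(t)}{2\alpha(t)^2}\Big(b-\sigma(t)a^2+sR(s,t,a,b)\Big),
\]
where $R$ is smooth wherever the left side is defined, including at $s=0$. For $s\neq0$, define
\begin{equation}\label{eq:Psi}
\Psi_s(t,w)=\sigma(t)+\frac{2\alpha(t)^2}{s^2v(t)}\big(f_t(t+sw)-f_t(t)\big).
\end{equation}
For fixed $s$ and $t$, the function $w$ is critical for $\Psi_s(t,\cdot)$ if and only if $t+sw$ is critical for $f_t$. By the above expansion,
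\begin{equation}\label{eq:Psi2}
\Psi_s(t,w)=\int_S|\nabla w|^2-\sigma(t)\Big(\int_Sw^2-1\Big)+s\int_SR\big(s,t,w,|\nabla w|^2\big),
\end{equation}
and we use this formula to define $\Psi_0$ as well. With $\Delta=-\operatorname{div}\nabla$ the Laplacian of $S$, the $L^2$-gradient in $w$ is
\begin{equation}\label{eq:grad}
\grad_w\Psi_s=2\big(\Delta-\sigma(t)\big)w+s\big(\partial_aR-2\operatorname{div}(\partial_bR\,\nabla w)\big).
\end{equation}
Fix $\beta\in\left]0,1\right[$. Composition with a smooth function is a smooth operation on H\"older spaces. So \eqref{eq:Psi2} and \eqref{eq:grad} are smooth maps of $(s,t,w)$, for $w\in C^{2,\beta}(S)$ with $t$ and $t+sw$ taking values in $I$, into $\R$ and $C^{0,\beta}(S)$ respectively.

\section{Main bifurcation result}\label{sec:main}

We use the following standard facts about the closed manifold $S$. The spectrum of $\Delta$ is discrete, and it is unbounded since $\dim S\geq1$. The eigenspace $E$ of an eigenvalue $\lambda$ is finite-dimensional and consists of smooth functions. If $Z^j$ denotes the space of functions in $C^{j,\beta}(S)$ that are $L^2$-orthogonal to $E$, then $\Delta-\lambda\colon Z^2\to Z^0$ is an isomorphism.

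\begin{theorem}\label{thm:main}
Suppose $t_*\in I$ is such that $\lambda=\sigma(t_*)$ is a positive eigenvalue of $\Delta$. For every small $s>0$, there are $t(s)\in I$ and a smooth nonconstant function $u_s\colon S\to I$ whose tubular graph has constant mean curvature $\H_{t(s)}$. As $s\to0$, we have $t(s)\to t_*$ and $u_s\to t_*$ in $C^{2,\beta}(S)$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the unit sphere of $E$ for the $L^2$-norm $\|\cdot\|$, and let $P$ be the orthogonal projection onto $E^\perp$. On the open set of $w\in C^{2,\beta}(S)$ that are not orthogonal to $E$, we have cylindrical coordinates
\[
w=re+z,\qquad e\in\Sigma,\quad r>0,\quad z\in Z^2.
\]
Put $\xi=(t,r,z)$ and $F_s(e,\xi)=\Psi_s(t,re+z)$. We find a critical point of $F_s$, first in $\xi$ and then in $e$.

The condition $\partial_\xi F_s=0$ is the vanishing of the smooth map
\[
\Phi(s,e,\xi)=\big(\partial_tF_s,\ \partial_rF_s,\ P\grad_w\Psi_s\big)\in\R\times\R\times Z^0.
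\]
By \eqref{eq:Psi2} and \eqref{eq:grad},
\[
\Phi(0,e,\xi)=\Big(\sigma'(t)\big(1-r^2-\|z\|^2\big),\ 2\big(\lambda-\sigma(t)\big)r,\ 2\big(\Delta-\sigma(t)\big)z\Big).
\]
This does not depend on $e$, and it vanishes at $\xi_*=(t_*,1,0)$. Its derivative at $\xi_*$ is
\[
(\dot t,\dot r,\dot z)\longmapsto\big(-2\sigma'(t_*)\,\dot r,\ -2\sigma'(t_*)\,\dot t,\ 2(\Delta-\lambda)\dot z\big),
\]
which is an isomorphism because $\sigma'(t_*)\neq0$ by Lemma~\ref{lem:sigma}. Since $\Sigma$ is compact, the Implicit Function Theorem gives a smooth map $\xi(s,e)$, defined for small $|s|$ and all $e\in\Sigma$, with $\xi(0,e)=\xi_*$ and $\Phi\big(s,e,\xi(s,e)\big)=0$.

Now fix a small $s>0$, and let $e_s$ be a maximum point of $e\mapsto F_s\big(e,\xi(s,e)\big)$ on $\Sigma$. At $\big(e_s,\xi(s,e_s)\big)$ we have $\partial_\xi F_s=0$, so the chain rule gives $\partial_eF_s=0$ as well. Write $\xi(s,e_s)=(t(s),r_s,z_s)$. Then $r_se_s+z_s$ is a critical point of $\Psi_s(t(s),\cdot)$, and so, by \eqref{eq:Psi},
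\[
u_s=t(s)+s\,(r_se_s+z_s)
\]
is a critical point of $f_{t(s)}$. By Proposition~\ref{prop:reduction}, its tubular graph has constant mean curvature $\H_{t(s)}$, and elliptic regularity shows that $u_s$ is smooth. It is not constant, because constants are orthogonal to $E$, whereas its component in $E$ is $sr_se_s\neq0$. The limits as $s\to0$ hold because $\xi(s,e)\to\xi_*$ uniformly in $e$.
\end{proof}

\begin{proof}[Proof of the Theorem in the Introduction]
Let $\lambda_q\to+\infty$ be the distinct positive eigenvalues of $\Delta$. By Lemma~\ref{lem:sigma}, after discarding finitely many of them, there are unique $t_q\in I$ with $\sigma(t_q)=\lambda_q$. Moreover, $t_q\to0$ and $\H_q:=\H_{t_q}\to+\infty$. Apply Theorem~\ref{thm:main} with $t_*=t_q$, keeping only those $s$ for which $u_s<2t_q$.

The functions $u_s$ are nonconstant and converge to a constant, so a sequence of them has pairwise distinct tubular graphs. This proves (i). A $\G$-invariant graph contains a whole tube, so it is the graph of a constant. Also, our graphs lie within Hausdorff distance $2t_q$ of $S$. This proves (ii).

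A tubular graph is a union of normal spheres by definition. If $\K\triangleleft\G$, then each $k\in\K$ preserves every normal sphere, since $kg\Hs=g(g^{-1}kg)\Hs$. If $\Hs\triangleleft\K$, then the right action $(t,g\Hs)\cdot k=(t,gk\Hs)$ is well-defined and also preserves every normal sphere. This proves (iii).
\end{proof}

\section{Delaunay-type hypersurfaces in spheres and in the Cayley plane}\label{sec:examples}

Theorem~\ref{thm:main} locates bifurcation instants explicitly. In both examples below, $\sigma'<0$ on all of $\left]0,\pi/2\right[$, so we may take $\varepsilon=\pi/2$.

\begin{example}
Let $\SO(m+1)\times\SO(\ell+1)$ act on the round sphere $S^{m+\ell+1}$, with $S=S^m$. Then $\alpha=\cos t$ and $v$ is proportional to $\cos^mt\,\sin^\ell t$, so $\sigma=m+\ell\cot^2t$. The eigenvalues of $S$ are $j(j+m-1)$. Hence the Clifford tori $S^m\times S^\ell$ bifurcate whenever
\[
\ell\cot^2t=(j-1)(j+m),\qquad j\geq2.
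\]
These instants were found in \cite{ap}. For $m,\ell\geq2$, neither normality condition holds.
\end{example}

\begin{example}
Let $\Spin(9)$ act on the Cayley plane, with curvature between $1$ and $4$, and let $S=S^8(1/2)$ be the cut locus of the fixed point. Here $\K=\Spin(8)$ and $\Hs=\Spin(7)$, so normality again fails. The modules $\mathfrak m$ and $\mathfrak p$ are irreducible under $\Hs$, of dimensions $8$ and $7$, so every invariant metric is adapted by Schur's Lemma. For the symmetric metric, $\alpha=\cos t$ and $v$ is proportional to $\cos^{15}t\,\sin^7t$, so $\sigma=15+7\cot^2t$. The distance spheres $S^{15}$ thus bifurcate whenever
\[
7\cot^2t=4j(j+7)-15,\qquad j\geq1.
\]
Bettiol, Lauret and Piccione~\cite{blp} obtained the resonant radii in this case by computing the full spectrum of the distance spheres.
\end{example}

\end{document}
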